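\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ra}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an},\mathrm{exp}}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trdeg}{trdeg}

\title{On zonoid loci of tame families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
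We prove that the sets of zonoids in continuous, globally subanalytic families of convex bodies are exactly the closed sets definable in $\Rae$, and we extend definability to $L_q$--zonoids. We also show that the quartics defining zonoids in $\R^n$, $n\geq3$, do not form a semialgebraic set, and that in a family definable in a general o--minimal structure the zonoids can form a Cantor set.
\end{abstract}

\maketitle

\section{Introduction}

Finite Minkowski sums of segments, together with their Hausdorff limits, form the class of \emph{zonoids}. Up to translation, their support functions are the seminorms induced by linear maps into $L_1$, see \cite{Koldobsky,Schneider}. In the plane one recognizes a zonoid by checking central symmetry. From dimension three on, recognizing zonoids is a classical and difficult problem.

One way to measure this difficulty is to take a family $\{K_p\}_{p\in P}$ of convex bodies and ask how complicated its \emph{zonoid locus}
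\[
\ZZ(P):=\{p\in P\mid K_p\text{ is a zonoid}\}
\]
can be. Lerario and Mathis \cite[Theorem 1]{LM} proved that if the family is definable in the structure $\Ra$ of globally subanalytic sets (\emph{subanalytic}, for short), then $\ZZ(P)$ is definable in the expansion $\Rae$ of $\Ra$ by the exponential function. To our knowledge this is the strongest general result available. Our main theorem turns it into a characterization. We call a family \emph{continuous} if $p\mapsto K_p$ is continuous for the Hausdorff metric.

\begin{theorem}\label{thm:main}
Let $P$ be a subanalytic set and let $Z\subset P$.
\begin{itemize}
\item[(i)] $Z$ is the zonoid locus of a continuous subanalytic family of convex bodies in some $\R^n$ if and only if $Z$ is definable in $\Rae$ and closed in $P$.
\item[(ii)] $Z$ is the zonoid locus of a subanalytic family of convex bodies in some $\R^n$ if and only if $Z$ is definable in $\Rae$ and there is a finite subanalytic partition $P=\coprod P_i$ with $Z\cap P_i$ closed in $P_i$ for all $i$.
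\end{itemize}
\end{theorem}

In particular no smaller structure can replace $\Rae$ in \cite{LM}. Our proof of definability is independent of \cite{LM}, and it gives more. An origin--symmetric convex body $K$ is an \emph{$L_q$--zonoid} if its support function satisfies $h_K(u)^q=\int_{S^{n-1}}|\langle u,x\rangle|^q\dd\mu(x)$ for a finite measure $\mu\geq0$. Following \cite{CCRS}, a function is \emph{power--constructible} if it is a polynomial in logarithms and real powers of positive subanalytic functions.

\begin{theorem}\label{thm:Lq}
Let $\{K_p\}_{p\in P}$ be a family of convex bodies in $\R^n$, with $P$ subanalytic.
\begin{itemize}
\item[(i)] If $(p,u)\mapsto h_{K_p}(u)$ is power--constructible, then $\ZZ(P)$ is definable in $\Rae$.
\item[(ii)] Let $q>0$ be real and let the bodies be origin--symmetric. If $(p,u)\mapsto h_{K_p}(u)^q$ is power--constructible, for instance if the family is subanalytic, then the set of $p$ such that $K_p$ is an $L_q$--zonoid is definable in $\Rae$.
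\end{itemize}
\end{theorem}

Two problems are left open in \cite{LM}, one on semialgebraic families and one on arbitrary o--minimal structures. The first comes from a question of Sturmfels. Let $\ZZ_{n,d}$ be the set of real polynomials $p$ in $n$ variables, of degree at most $d$, such that $\{p\geq0\}$ is a zonoid. Is this set semialgebraic \cite[Remark 2]{LM}? We answer this for all $n$ and $d$.

\begin{theorem}\label{thm:quartic}
The set $\ZZ_{n,d}$ is semialgebraic if $n\leq2$ or $d\leq3$. In all other cases it is not even a countable union of semialgebraic sets.
\end{theorem}

The second is the conjecture that the zonoid locus of a family definable in an o--minimal structure is always definable in an o--minimal expansion of it \cite[Remark 4]{LM}. It is linked there to the open question of whether parametric integrals have this property. Both statements are false.

\begin{theorem}\label{thm:wild}
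Let $P\subset\R$ be a compact interval.
\begin{itemize}
\item[(i)] For every $F\in C^\infty(P)$ there is a continuous function $\varphi:P\times[0,1]\to\R$, definable in some o--minimal structure, such that $F(p)=\int_0^1\varphi(p,s)\dd s$ for all $p\in P$.
\item[(ii)] Every closed subset of $P$ is the zonoid locus of a continuous family of convex bodies in $\R^3$ that is definable in some o--minimal structure.
\end{itemize}
\end{theorem}

\begin{remark}
Sturmfels asked for an algorithm recognizing semialgebraic zonoids, see \cite{LM,GM}. The set of inputs accepted by an algorithm that uses arithmetic operations and sign tests on real numbers is a countable union of semialgebraic sets \cite{BSS}. By Theorem~\ref{thm:quartic}, no such algorithm exists, already for quartics in $\R^3$. We make no claim about Turing machines with rational input.
\end{remark}

\begin{remark}
Primitives of definable functions of one variable are definable in an o--minimal expansion \cite{Speissegger}. The earlier examples discussed in \cite{CCRS} show that an integral can leave a \emph{given} structure. Theorem~\ref{thm:wild} gives integrals that leave all of them. It rests on the o--minimal structures constructed by Le Gal \cite{LeGal}, and it does not decide the two questions for a particular structure such as $\Rae$.
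\end{remark}

\begin{remark}
Theorem~\ref{thm:main} comes from a translation, in both directions, between the zonoid property and the sign of an integral. In one direction, zonoids are cut out by a single integral inequality imposed on all linear images (Proposition~\ref{prop:criterion}). For example, an origin--symmetric convex body $K\subset\R^3$ is a zonoid if and only if
\begin{equation}\label{eq:R3}
\int_{S^2}h_{AK}(u)\,(8u_1^4-8u_1^2+1)\dd u\leq0\qquad\text{for all }A\in GL_3(\R).
\end{equation}
In the other direction, we perturb a zonoid whose generating density vanishes on a subsphere, so that on this subsphere the new density is a prescribed parametric integral (Proposition~\ref{prop:realize}). It then remains to describe every closed definable set by the sign of such an integral (Lemma~\ref{lem:closed}). Perturbing a positively curved body in order to control an integral transform is a standard device \cite{Koldobsky}. The point here is that the perturbation stays definable although its transform need not.
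\end{remark}

\section{Preliminaries}

\subsection{Zonoids}
We follow \cite{Schneider}. Convex bodies are nonempty, compact and convex, and may have empty interior. The support function $h_K(u)=\max_{x\in K}\langle u,x\rangle$ is regarded as a function on $\R^n$, so that $h_{AK}(u)=h_K(A^Tu)$. Support functions are exactly the convex, positively $1$--homogeneous functions. For $q>0$ and an even measure $\mu$ on $S^{n-1}$ we put
\[
T_q\mu(u):=\int_{S^{n-1}}|\langle u,x\rangle|^q\dd\mu(x),\qquad u\in\R^n.
\]
Functions are identified with measures by means of the spherical measure, which on $S^0$ is the counting measure. A body $K$ is a zonoid if and only if the odd part of $h_K$ is linear and the even part is $T_1\mu$ with $\mu\geq0$. The class of zonoids is closed for the Hausdorff metric, and membership is unaffected by embedding $\R^n$ in a larger space.

We write $\HH^N$ for the space of even, positively $1$--homogeneous functions on $\R^n$ that are $C^N$ away from the origin. For finite $N$ it carries the norm of $C^N(S^{n-1})$.

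\subsection{o--minimal structures and tameness}
All structures expand the real field, and definability allows real parameters. A family is definable if the set $\{(p,x)\mid x\in K_p\}$ is, or equivalently if $(p,u)\mapsto h_{K_p}(u)$ is. Besides the general theory \cite{vdD}, we use the following facts.
\begin{itemize}
\item[(O1)] $\Rae$ is model complete: every definable set is a projection of a quantifier--free definable set. Every definable function $\R\to\R$ is bounded near $+\infty$ by some iterate $\exp_M$ of the exponential \cite{DM94}.
\item[(O2)] A continuous subanalytic function on $\R^r$ has polynomial growth. For every finite $N$, a closed subanalytic subset of $\R^r$ is the zero set of a subanalytic $C^N$ function \cite{DM96}.
\item[(O3)] If $f$ is power--constructible on $P\times\R^n$ and each $f(p,\cdot)$ is integrable, then $p\mapsto\int f(p,u)\dd u$ is power--constructible, hence definable in $\Rae$. This is \cite[Theorem 2.4]{CCRS}, which extends \cite{CM}.
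\end{itemize}

For $f\in C^\infty(\R)$ and $x=(x_1,\dots,x_k)$, let $j^mf(x)\in\R^{k(m+1)}$ be the list of the numbers $f^{(j)}(x_i)$ with $0\leq j\leq m$ and $1\le i\le k$.

\begin{theorem}[Le Gal \cite{LeGal}]\label{thm:legal}
Let $f\in C^\infty(\R)$ be \emph{strongly transcendental}: for every tuple $x$ of $k$ distinct points there is $C$ such that
\[
\trdeg_\Q\Q\big(x,j^mf(x)\big)\geq k(m+2)-C\qquad\text{for all }m.
\]
Then the expansion of the real field by $f|_{[0,1]}$ is o--minimal.
\end{theorem}

The next lemma is the model--theoretic part of Theorem~\ref{thm:main}. It is essential that $k$ does not depend on $N$.

\begin{lemma}\label{lem:closed}
Let $Z\subset\R^r$ be closed and definable in $\Rae$. There is $k$ such that, for every finite $N$, some subanalytic $C^N$ function $f:\R^r\times\R^k\times\R^2\to\R$ satisfies
\[
Z=\Big\{p\ \Big|\ \int_{[0,1]^2}f(p,x,s)\dd s\geq0\ \text{ for all }x\in\R^k\Big\}.
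\]
\end{lemma}

\begin{proof}
We may assume $\emptyset\neq Z\neq\R^r$. Put
\[
\ell(y):=\operatorname{arcsinh}y=\int_0^1\frac{y\dd s}{\sqrt{1+s^2y^2}},
\]
and let $\ell$ act on vectors coordinatewise. Apply (O1) to the complement of $Z$, and introduce new variables for the argument and the value of each occurrence of $\exp$. The relation $c=e^a$ is equivalent to the existence of $y$ with $a=\ell(y)$ and $c=y+\sqrt{1+y^2}$. Hence there is a subanalytic set $X_0\subset\R^r\times\R^j\times\R^j$ such that $p\notin Z$ if and only if $(p,y,\ell(y))\in X_0$ for some $y$.

The set $X_0$ is a finite union of cells. A cell $C$ is locally closed, so it is either closed or the projection of the closed set $\{(c,b)\in\overline C\times\R\mid b\dist(c,\overline C\setminus C)=1\}$. Thus $X_0$ is the projection of a closed subanalytic set $X\subset\R^{r+2j+1}$. Write $z=(y,a,b)\in\R^{2j+1}$ and
\[
\Theta(p,z):=\dist((p,z),X)+|a-\ell(y)|,\qquad t_0:=|p|^2+|z|^2.
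\]
The function $\Theta$ is continuous and definable in $\Rae$, and $p\notin Z$ if and only if $\Theta(p,\cdot)$ has a zero. Since $Z$ is closed, the maximum of $2/\Theta$ on $\{p\in Z,\ t_0\leq R\}$ is finite. It is a nondecreasing definable function of $R$, so by (O1) there is $M\geq1$ with
\begin{equation}\label{eq:loj}
\Theta(p,z)\geq2/\exp_M(t_0)\qquad\text{for all }p\in Z\text{ and all }z.
\end{equation}
Set $k:=2j+1+M$ and $x:=(z,t_1,\dots,t_M)\in\R^k$.

Now let $N$ be given. The subanalytic sets $X\times\R^M$ and $\{t_M\dist((p,z),X)\geq1\}$ are closed and disjoint. By (O2) they are the zero sets of subanalytic $C^N$ functions $g_1$ and $g_2$. Define
\[
F(p,x):=\frac{g_1^2}{g_1^2+g_2^2}+t_M^2|\ell(y)-a|^2+\sum_{i=1}^M\big(\ell(t_i)-t_{i-1}-2\big)^2-1.
\]
If $p\notin Z$, take $z$ with $\Theta(p,z)=0$ and $t_i=\sinh(t_{i-1}+2)$. Then $F(p,x)=-1$.

Conversely, suppose $F(p,x)<0$. Then each of the nonnegative terms of $F$ is less than $1$. Since $\sinh(t+1)\geq e^t$ for $t\geq0$, we get inductively $t_i>e^{t_{i-1}}$, so $t_M>\exp_M(t_0)$. Also $g_2(p,x)\neq0$ and $t_M|\ell(y)-a|<1$, so that $\Theta(p,z)<2/t_M$. By \eqref{eq:loj}, $p\notin Z$.

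Finally, obtain $f$ from $F$ by replacing each square $(\ell(\alpha)-\beta)^2$ with
\[
\Big(\frac{\alpha}{\sqrt{1+s_1^2\alpha^2}}-\beta\Big)\Big(\frac{\alpha}{\sqrt{1+s_2^2\alpha^2}}-\beta\Big).
\]
This function is subanalytic and $C^N$, and its integral over $[0,1]^2$ is $F$.
\end{proof}

\subsection{Distributions}
We use the Fourier transform $\hat g(\zeta)=\int g(u)e^{-i\langle u,\zeta\rangle}\dd u$, extended to tempered distributions. If $g\in\HH^\infty$, then away from the origin $\hat g$ is smooth and homogeneous of degree $-n-1$. Given a splitting $\R^n=W\times V$, with $W=\R^l$ and $V=\R^m$, we write $u=(w,v)$ and $\zeta=(\xi,\eta)$.

\begin{definition}
A \emph{symbol} is a smooth function $G$ on $W$ such that $|\partial^\alpha G(z)|\leq C_\alpha(1+|z|)^{1-|\alpha|}$ for all $\alpha$. A set of symbols is \emph{bounded} if the same constants $C_\alpha$ work for all its members.
\end{definition}

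\begin{lemma}\label{lem:fourier}
The following properties hold.
\begin{itemize}
\item[(i)] If $g\in\HH^\infty$ and $|\eta|=1$, then $|\hat g(\xi,\eta)|\leq C\max_{|\alpha|\leq n+2}\sup_{S^{n-1}}|\partial_v^\alpha g|$, with $C=C(n)$.
\item[(ii)] If $G$ is a symbol, then $\hat G$ is continuous on $W\setminus\{0\}$, and for every $M$ it satisfies $|\hat G(\xi)|\leq C_M|\xi|^{-l-1}(1+|\xi|)^{-M}$, uniformly on bounded sets of symbols. If a bounded sequence $G_j$ converges to $G$ pointwise with all derivatives, then $\hat G_j\to\hat G$ pointwise on $W\setminus\{0\}$.
\item[(iii)] Let $g\in\HH^\infty$ be invariant under $O(V)$, and let $G=g(\cdot,v_0)$ with $|v_0|=1$. Then $G$ is a symbol, and for $\xi\neq0$
\[
\hat g(\xi,\eta)=\int_V|v|^{l+1}\hat G(|v|\xi)\,e^{-i\langle v,\eta\rangle}\dd v.
\]
\item[(iv)] Let $g\in\HH^0$ vanish outside a cone $\{|v|\leq C|w|\}$, and suppose that $\hat g$ is continuous away from the origin. Then $\hat g(\cdot,0)$ coincides on $W\setminus\{0\}$ with the Fourier transform of $w\mapsto\int_Vg(w,v)\dd v$.
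\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\chi\in C^\infty_c(\R^n)$ equal to $1$ near $0$. By homogeneity, the $L^1$ norms of $\chi g$ and of $\partial_{v_i}^{n+2}((1-\chi)g)$ are bounded by a constant times the stated maximum. Choose $i$ with $|\eta_i|\geq m^{-1/2}$.

(ii) The derivatives of $G$ of order at least $l+2$ have integrable majorants. This gives the continuity, the convergence, and the estimate for $|\xi|\geq1$. For $0<t\leq1$, the function $G_t(z)=tG(z/t)$ satisfies $|\partial^\alpha G_t|\leq C_\alpha(t+|z|)^{1-|\alpha|}$. The cutoff argument of (i) then bounds $\hat G_t(\omega)=t^{l+1}\hat G(t\omega)$ uniformly for $|\omega|=1$.

(iii) Homogeneity shows that $G$ is a symbol and that $g(w,v)=|v|G(w/|v|)$. The transform of the latter in $w$ is $|v|^{l+1}\hat G(|v|\xi)$. By (ii) this is integrable in $v$, locally uniformly in $\xi\neq0$. Now test against products $\varphi(\xi)\chi(\eta)$ with $\varphi\in C_c^\infty(W\setminus\{0\})$ and $\chi\in C_c^\infty(V)$, and use Fubini's theorem.

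(iv) For $\varphi,\chi$ as above with $\int\chi=1$, we have
\[
\int\hat g(\xi,\eta)\varphi(\xi)\,\varepsilon^{-m}\chi(\eta/\varepsilon)\dd\xi\dd\eta=\int g(w,v)\hat\varphi(w)\hat\chi(\varepsilon v)\dd w\dd v.
\]
The function $g(w,v)\hat\varphi(w)$ is integrable, so we may let $\varepsilon\to0$.
\end{proof}

\subsection{Integral transforms}
Let $q>0$ be different from an even integer. We need three classical properties of $T_q$, see \cite[Chapter 3]{Koldobsky} and \cite[Section 3.5]{Schneider}.
\begin{itemize}
\item[(T1)] $T_q$ acts on the spherical harmonics of each even degree $j$ by a nonzero scalar, whose inverse grows polynomially in $j$. So $T_q$ is injective on even measures and bijective on even smooth functions on the sphere.
\item[(T2)] Consequently there is an integer $N(n)\geq2$ such that every $g\in\HH^{N(n)}$ equals $T_1\rho_g$ for a unique even function $\rho_g$, and $\|\rho_g\|_{C^2}\leq C\|g\|_{C^{N(n)}}$.
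\item[(T3)] For $\rho$ even and continuous, and $\zeta\ne0$, we have $\widehat{T_q\rho}(\zeta)=c_{n,q}|\zeta|^{-n-q}\rho(\zeta/|\zeta|)$, where $c_{n,q}\neq0$ and $c_{n,1}<0$.
\end{itemize}
In particular, a support function $h\in\HH^{N(n)}$ belongs to a zonoid if and only if $\rho_h\geq0$, that is, if and only if $\hat h\leq0$ away from the origin.

The proof of the next proposition builds an approximate identity from linear images of one function. This idea appears, for ellipsoids and intersection bodies, in \cite{GW}.

\begin{proposition}\label{prop:criterion}
Let $n\geq2$ and let $k$ be an integer with $2k>n+q-1$. Let $Q$ be an even polynomial with $T_qQ(x)=x_1^{2k}$ on $S^{n-1}$, which exists by \textup{(T1)}. A continuous, even, $q$--homogeneous function $g$ is of the form $T_q\mu$ with $\mu\geq0$ if and only if
\begin{equation}\label{eq:criterion}
\int_{S^{n-1}}g(A^Tu)\,Q(u)\dd u\geq0\qquad\text{for all }A\in GL_n(\R).
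\end{equation}
\end{proposition}

\begin{proof}
By homogeneity, $T_qQ(x)=x_1^{2k}|x|^{q-2k}\geq0$ on $\R^n\setminus\{0\}$. If $g=T_q\mu$, the integral in \eqref{eq:criterion} equals $\int T_qQ(Ax)\dd\mu(x)$. This proves necessity.

Assume \eqref{eq:criterion}. Suppose first that $g$ is smooth on the sphere, so that $g=T_q\rho$ with $\rho$ even and smooth. Take $A=\operatorname{diag}(1,t,\dots,t)$ and parametrize a hemisphere by $x(y)=(1,y)/\sqrt{1+|y|^2}$. Then \eqref{eq:criterion} reads
\[
\int_{\R^{n-1}}(1+t^2|y|^2)^{q/2-k}\,\rho(x(y))\,(1+|y|^2)^{-(n+q)/2}\dd y\geq0.
\]
Multiply by $t^{n-1}$ and let $t\to\infty$. Since $(1+|y|^2)^{q/2-k}$ is integrable, we get $\rho(e_1)\geq0$. Condition \eqref{eq:criterion} is invariant under rotations of $g$, so $\rho\geq0$.

In general, let $g_j(u)=\int_{SO(n)}g(\vartheta u)\chi_j(\vartheta)\dd\vartheta$, where $\chi_j\geq0$ is a smooth approximate identity. Each $g_j$ is smooth on the sphere and satisfies \eqref{eq:criterion}, so $g_j=T_q\rho_j$ with $\rho_j\geq0$. Moreover $g_j\to g$ uniformly on the sphere. The mass of $\rho_j$ is a constant multiple of $\int_{S^{n-1}} g_j$, hence bounded. Any weak limit $\mu$ of a subsequence satisfies $g=T_q\mu$.
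\end{proof}

\begin{remark}
For $n=3$ and $q=1$, the eigenvalues in degrees $0,2,4$ are $2\pi$, $\pi/2$ and $-\pi/12$. Taking $k=2$ gives $Q=-\frac{3}{2\pi}(8u_1^4-8u_1^2+1)$, which is \eqref{eq:R3}.
\end{remark}

We now go from integrals to convex bodies.

\begin{proposition}\label{prop:realize}
Let $l\geq1$, let $m\geq2$ be even, and put $n=l+m$ and $N=N(n)$. Let $\gamma:P\times S^{l-1}\times\R^m\to\R$ be continuous and definable in a structure $\mathcal M$. Suppose that the functions $\gamma_p(\omega,v)=\gamma(p,\omega,v)$ are even in $\omega$, are supported in a common compact set, and form a bounded subset of $C^N$. Suppose also that
\[
\int_{\R^m}\gamma_p(\omega,v)\dd v=T_{m+1}F_p(\omega)
\]
for some even continuous functions $F_p$ on $S^{l-1}$. Then $\{p\in P\mid F_p\geq0\text{ on }S^{l-1}\}$ is the zonoid locus of a continuous family of convex bodies in $\R^n$ definable in $\mathcal M$.
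\end{proposition}

\begin{proof}
After symmetrizing, we may assume that $\gamma_p$ is also even in $v$. Put
\[
g_p(w,v):=\pm|w|\,\gamma_p\big(w/|w|,\,v/|w|\big),\qquad g_p(0,v):=0,
\]
with the sign of $c_{l,m+1}/c_{n,1}$. These functions vanish outside a fixed cone $\{|v|\leq C|w|\}$, so they form a bounded subset of $\HH^N$. Moreover $\int g_p(w,v)\dd v=\pm T_{m+1}F_p(w)$. By Lemma~\ref{lem:fourier}(iv) and (T3), applied both in $\R^n$ and in $\R^l$,
\begin{equation}\label{eq:trace}
\rho_{g_p}(\xi,0)=cF_p(\xi)\quad\text{for }|\xi|=1,\qquad c:=|c_{l,m+1}/c_{n,1}|>0.
\end{equation}
The function $\rho_{g_p}$ is even in $\eta$, because $g_p$ is even in $v$. For unit vectors $\xi,\eta$, the function $\theta\mapsto\rho_{g_p}(\xi\cos\theta,\eta\sin\theta)$ is therefore even. By (T2) its second derivative is bounded independently of $p,\xi,\eta$. Hence there is $C_1>0$ with
\begin{equation}\label{eq:taylor}
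\rho_{g_p}(\xi\cos\theta,\eta\sin\theta)\geq cF_p(\xi)-C_1\sin^2\theta\qquad(0\leq\theta\leq\pi/2).
\end{equation}

Let $h_0:=T_1\rho_0$, where $\rho_0(\xi,\eta)=|\eta|^2$. By (T1), $h_0$ is a quadratic form divided by $|u|$, so it is semialgebraic. For $|u|=1$ and $0\neq y\in u^\perp$,
\[
D^2h_0(u)[y,y]=2\int_{S^{n-1}\cap u^\perp}\langle y,\zeta\rangle^2\rho_0(\zeta)\dd\zeta>0,
\]
because $m\geq2$ implies $u^\perp\not\subset W\times\{0\}$. So we can fix $0<\varepsilon\leq1/C_1$ such that, for every $p$, the Hessian of $h_0+\varepsilon g_p$ is positive semidefinite away from the origin. Then $h_0+\varepsilon g_p$ is the support function of a convex body $K_p$, and this family is continuous and definable in $\mathcal M$.

The generating density of $K_p$ is $\rho_0+\varepsilon\rho_{g_p}$. If $F_p\geq0$, it is nonnegative by \eqref{eq:taylor}. Otherwise it takes a negative value by \eqref{eq:trace}.
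\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:Lq}}

\begin{proof}[Proof of Theorem \ref{thm:Lq}]
The case $n=1$ is trivial, so let $n\geq2$. Let $g_p(u)$ be power--constructible in $(p,u)$, and continuous, even and $q$--homogeneous in $u$. We claim that the set of $p$ such that $g_p=T_q\mu$ for some $\mu\geq0$ is definable in $\Rae$.

If $q$ is not an even integer, then by Proposition~\ref{prop:criterion} and homogeneity this set is given by the formula
\[
\forall A\in GL_n(\R):\quad\int_{0<|u|\leq1}g_p(A^Tu)\,Q(u/|u|)\dd u\geq0.
\]
The integral is a definable function of $(p,A)$ by (O3).

If $q$ is an even integer, the functions $\langle\cdot,x\rangle^q$ with $|x|=1$ form a compact subset of a vector space of finite dimension $D$. By Carath\'eodory's theorem, the condition is that $g_p=\sum_{i=0}^D\langle\cdot,x_i\rangle^q$ for some $x_0,\dots,x_D\in\R^n$. This is again a first order formula, and the claim follows.

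Taking $g_p=h_{K_p}^q$ gives (ii). For (i), take for $g_p$ the even part of $h_{K_p}$, and add the first order condition that the odd part is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The zonoid locus of a subanalytic family is definable by Theorem~\ref{thm:Lq}, and it is closed if the family is continuous. For a general subanalytic family, the trivialization theorem \cite[Chapter 9]{vdD} gives a finite subanalytic partition of $P$ such that $\{(p,x)\mid x\in K_p\}\to P$ is trivial over each piece. The fibres are compact, so the family is continuous on each piece. This proves necessity in (i) and (ii).

Sufficiency in (ii) follows from sufficiency in (i), by treating each $P_i$ separately and embedding all the bodies in one space. For (i), let $P\subset\R^r$. Replacing $Z$ by its closure, and restricting the family to $P$ at the end, we may assume that $P=\R^r$.

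Take $k$ from Lemma~\ref{lem:closed}. After adding a dummy variable, we may assume that $k$ is odd. Put
\[
l:=k+1,\qquad m:=l+2,\qquad q:=m+1,\qquad N:=N(l+m),
\]
and take the function $f$ of the lemma of class $C^{3N}$. Let $\vartheta$ be a nondecreasing semialgebraic $C^{3N+1}$ function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Replacing $f$ by
\[
f\big(p,x,\vartheta(s_1),\vartheta(s_2)\big)\,\vartheta'(s_1)\vartheta'(s_2),
\]
we may assume that $f$ vanishes for $s\notin[0,1]^2$. By (O2), the derivatives of $f$ of order at most $3N$ are then bounded by $C(1+|p|^2+|x|^2)^D$ for some integer $D$.

Next we make the support compact in $x$. Let $\beta\geq0$ be a nonzero semialgebraic $C^{3N}$ function supported in $[1,2]$, and fix an integer $M>D+3N$. For $y=(y_0,y')\in\R\times\R^k=\R^l$ define
\[
\tilde f_p(y,s):=\beta(|y|)\Big(\frac{y_0^2}{1+|p|^2}\Big)^Mf(p,y'/y_0,s)\quad\text{if }y_0\neq0,
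\]
and $\tilde f_p(y,s):=0$ if $y_0=0$. For $y_0\ne0$, the derivatives of order at most $3N$ are $O(|y_0|^{2M-2D-6N})$, uniformly in all the variables. Hence $\tilde f$ is $C^{3N}$ with bounded derivatives. It is subanalytic, even in $y$, and supported in $\{1\leq|y|\leq2\}\times[0,1]^2$. For $y\in S^{l-1}$ let
\[
F_p(y):=\int_0^\infty\int_{\R^2}t^{q+l-1}\tilde f_p(ty,s)\dd s\dd t.
\]
This function is even and continuous. It vanishes for $y_0=0$, and for $y_0\neq0$ it has the sign of $\int f(p,y'/y_0,s)\dd s$. Therefore $F_p\geq0$ if and only if $p\in Z$.

Finally, write $v=(y,s)\in\R^m$ and define, for $\omega\in S^{l-1}$,
\[
\gamma_p(\omega,v):=\frac{q!}{(q+2N)!}\,|\langle\omega,y\rangle|^{q+2N}\,\Delta_y^N\tilde f_p(y,s).
\]
This function is subanalytic, continuous and even in $\omega$. The $\gamma_p$ have a common compact support and are bounded in $C^N$. Integrating by parts in $y$ and passing to polar coordinates, we get
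\[
\int_{\R^m}\gamma_p(\omega,v)\dd v=\int_{\R^m}|\langle\omega,y\rangle|^q\tilde f_p(y,s)\dd y\dd s=T_{m+1}F_p(\omega).
\]
Proposition~\ref{prop:realize} now gives a continuous subanalytic family whose zonoid locus is $Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:quartic}}

For $n\leq2$ the zonoids are the centrally symmetric convex bodies, and this is a first order condition. If $\deg p\leq3$ and $\{p\geq0\}$ is compact and nonempty, then $p$ is quadratic and this set is an ellipsoid or a point, hence a zonoid. In both cases $\ZZ_{n,d}$ is semialgebraic.

From now on $n\geq3$ and $d\geq4$. Let $l=n-2$, $W=\R^l$ and $V=\R^2$, and fix unit vectors $\xi_0\in W$ and $v_0\in V$. We study the quartics
\[
p_{\delta,\lambda}(x,y):=(1-|x|^2-|y|^2)(\delta^2+|x|^2)+2\lambda\delta^5,\qquad(x,y)\in W\times V,
\]
for small $\delta>0$. With $\psi(z):=1/(1+|z|^2)$, the set $K_{\delta,\lambda}:=\{p_{\delta,\lambda}\geq0\}$ is $\{\Psi\leq0\}$, where
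\[
\Psi(x,y)=|x|^2+|y|^2-1-2\lambda\delta^3\psi(x/\delta).
\]

To choose the range of $\lambda$, note that $\psi(z)=\int_0^\infty e^{-t}e^{-t|z|^2}\dd t$, so $\hat\psi>0$. Hence
\[
\Phi(\eta):=\int_V|v|^{l+1}\hat\psi(|v|\xi_0)\,e^{-i\langle v,\eta\rangle}\dd v
\]
is the Fourier transform of a positive, radial, rapidly decreasing function. It tends to $0$ at infinity. It attains its maximum $\Phi(0)>0$ only at $0$, where its Hessian is negative definite. By (T3), the Fourier transform of $|u|$ is $-c_n|\zeta|^{-n-1}$ with $c_n>0$. We put
\[
\lambda_*:=c_n/\Phi(0),\qquad I:=[\lambda_*/2,\,2\lambda_*].
\]
All estimates below are uniform in $\lambda\in I$. The Hessian of $\Psi$ is $2\,\mathrm{Id}+O(\delta)$. So for small $\delta$ the set $K_{\delta,\lambda}$ is a smooth convex body with positive curvature. Its support function $h=h_{\delta,\lambda}$ lies in $\HH^\infty$ and is invariant under $O(W)\times O(V)$.

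\begin{lemma}\label{lem:support}
There is a smooth function $H(\delta,\lambda,\sigma,\theta)$ on a neighbourhood of $\{0\}\times I\times[0,1]^2$, with $H(0,\lambda,\sigma,\theta)=\lambda\sigma$, such that for small $\delta>0$
\[
h(u)=|u|+\delta^3g(u),\qquad g(u)=|u|\,H(\delta,\lambda,\sigma,\theta),\qquad\theta=\frac{|w|^2}{|u|^2},\quad\sigma=\frac{\delta^2}{\delta^2+\theta}.
\]
\end{lemma}

\begin{proof}
Let $|u|=1$. We look for the boundary point with outer normal $u$ in the form $(aw,bv)$, with $a,b>0$. Put $s:=\psi(aw/\delta)=\sigma/(\sigma+a^2(1-\sigma))$. The conditions $\nabla\Psi=2bu$ and $\Psi=0$ hold at this point if
\[
b=a(1+2\lambda\delta s^2),\qquad a^2\theta+b^2(1-\theta)=1+2\lambda\delta^3s.
\]
Regard $\delta,\lambda,\sigma,\theta$ as independent variables. At $\delta=0$ the system has the nondegenerate solution $a=b=1$. By the implicit function theorem, $a$, $b$ and $s$ are smooth functions near the compact set $\{0\}\times I\times[0,1]^2$, and $s=\sigma$ at $\delta=0$.

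For the actual values of $\sigma$ and $\theta$ we have $h(u)=a\theta+b(1-\theta)$ and $a^2\theta s=\delta^2(1-s)$. Therefore
\begin{align*}
h(u)^2&=a^2\theta+b^2(1-\theta)-\theta(1-\theta)(a-b)^2\\
&=1+\delta^3\big(2\lambda s-4\lambda^2\delta(1-\theta)s^3(1-s)\big).
\end{align*}
Taking the square root gives the statement.
\end{proof}

We now show that one value of $\hat h$ decides whether $K_{\delta,\lambda}$ is a zonoid.

\begin{lemma}\label{lem:onepoint}
There is $\delta_0>0$ such that, for $0<\delta<\delta_0$ and $\lambda\in I$, the body $K_{\delta,\lambda}$ is a zonoid if and only if $\hat h_{\delta,\lambda}(\xi_0,0)\leq0$. This value is continuous in $\lambda$. It is negative at the left endpoint of $I$ and positive at the right endpoint.
\end{lemma}

\begin{proof}
By symmetry and homogeneity, it is enough to study the sign of $\hat h(\xi,\eta)$ in two regions: $|\xi|\leq|\eta|=1$, and $\xi=\xi_0$, $|\eta|\leq1$. Put $c':=2^{-(n+1)/2}c_n$.

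We have $\partial_{v_i}\sigma=2\sigma(1-\sigma)v_i/|u|^2$. By induction, each derivative $\partial_v^\alpha g$ is bounded on the sphere independently of $\delta$. In the first region, Lemma~\ref{lem:fourier}(i) thus gives $-\hat h\geq c'-C\delta^3>0$.

For the second region, put $E(z):=g(\delta z,v_0)$. Explicitly,
\[
E(z)=\sqrt{1+\delta^2|z|^2}\;H\Big(\delta,\lambda,\frac{1+\delta^2|z|^2}{1+(1+\delta^2)|z|^2},\frac{\delta^2|z|^2}{1+\delta^2|z|^2}\Big).
\]
For $\delta\leq1$ we have $\delta/(1+\delta|z|)\leq1/(1+|z|)$. Hence, uniformly in $\delta$, the derivatives of order $j$ of the last two arguments of $H$ are $O((1+|z|)^{-j})$, and those of the square root are $O((1+|z|)^{1-j})$. So the functions $E$ form a bounded set of symbols. They depend continuously on $(\delta,\lambda)$, pointwise with all derivatives, and $E=\lambda\psi$ at $\delta=0$.

Apply Lemma~\ref{lem:fourier}(iii) to $g$, with $G(z)=E(z/\delta)$, and rescale $v$ by $\delta$. Since $\dim V=2$, we get
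\[
\delta^3\hat g(\xi_0,\delta\eta)=\int_V|v|^{l+1}\hat E(|v|\xi_0)\,e^{-i\langle v,\eta\rangle}\dd v=:\Phi_{\delta,\lambda}(\eta).
\]
By Lemma~\ref{lem:fourier}(ii) and dominated convergence, $\Phi_{\delta,\lambda}$ depends continuously on $(\delta,\lambda)$, for uniform convergence on $\R^2$ with two derivatives, and $\Phi_{0,\lambda}=\lambda\Phi$. It remains to study
\[
\chi(\eta):=-\hat h(\xi_0,\delta\eta)=c_n(1+\delta^2|\eta|^2)^{-(n+1)/2}-\Phi_{\delta,\lambda}(\eta),\qquad|\eta|\leq1/\delta.
\]
Choose $M$ such that $2\lambda_*|\Phi(\eta)|<c'/2$ for $|\eta|\geq M$. For small $\delta$ we then have $\chi>0$ on $M\leq|\eta|\leq1/\delta$.

On the disc $|\eta|\leq M$, the even function $\chi$ converges in $C^2$ to $c_n-\lambda\Phi$. The limit has its only minimum at $0$, with positive definite Hessian. So for small $\delta$, the function $\chi$ is convex on a fixed small disc around its critical point $0$, and exceeds $\chi(0)$ on the rest of the disc $|\eta|\le M$. Thus $\chi\geq0$ if and only if $\chi(0)\geq0$. Finally $\chi(0)\to c_n(1-\lambda/\lambda_*)$, which gives the signs at the endpoints.
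\end{proof}

This value can be computed in closed form. Put $\kappa:=\sqrt{2\lambda\delta}$. The dilated body $\delta^{-1}K_{\delta,\lambda}$ is $\{|y|^2\leq\phi(|x|)\}$, where
\[
\phi(z):=\delta^{-2}-z^2+\frac{\kappa^2}{1+z^2},\qquad\phi'(z)=-2z\,\frac{(1+z^2)^2+\kappa^2}{(1+z^2)^2}.
\]
Let $z_0$ be the unique positive zero of $\phi$, which is simple. The even rational function $R:=\phi/(\phi')^2$ has a single real pole, at $0$, where $R(z)=r_0z^{-2}+O(1)$. Consider the finite part
\[
J(\delta,\lambda):=\lim_{\varepsilon\to0}\Big(\int_{\varepsilon<|z|<z_0}R(z)\dd z-\frac{2r_0}{\varepsilon}\Big).
\]

\begin{lemma}\label{lem:J}
The number $\hat h_{\delta,\lambda}(\xi_0,0)$ is a positive multiple of $J(\delta,\lambda)$.
\end{lemma}

\begin{proof}
Let $G:=\delta^{-1}h(\cdot,v_0)$, which is a radial symbol on $W$, and let $z(t):=\partial_1G(te_1)$. This is the first coordinate of the boundary point of $\delta^{-1}K_{\delta,\lambda}$ with outer normal $(te_1,v_0)$. So $z$ is an odd increasing diffeomorphism of $\R$ onto $(-z_0,z_0)$, and $t=-(\sqrt\phi)'(z(t))$. Hence $t^{-2}=4R(z(t))$, and in particular $4r_0=z'(0)^2$. A change of variables gives
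\[
\int_{|t|>\varepsilon}\frac{z'(t)-z'(0)}{t^2}\dd t=4\int_{z(\varepsilon)<|z|<z_0}R(z)\dd z-\frac{2z'(0)}{\varepsilon}.
\]
Since $z(\varepsilon)=z'(0)\varepsilon+O(\varepsilon^3)$, the right hand side tends to $4J$.

By Lemma~\ref{lem:fourier}(ii), the function $-\xi_1^2\hat G(\xi)$ is integrable on $W\setminus\{0\}$. Its inverse Fourier transform differs from $\partial_1^2G$ by a polynomial. Both functions vanish at infinity, so they are equal. Therefore
\[
4J=(2\pi)^{-l}\int_W\int_\R\frac{1-\cos(t\xi_1)}{t^2}\dd t\;\xi_1^2\,\hat G(\xi)\dd\xi=\pi(2\pi)^{-l}\int_W|\xi_1|^3\hat G(\xi)\dd\xi.
\]
In polar coordinates this is a positive multiple of $\int_0^\infty s^{l+2}\hat G(s\xi_0)\dd s$. By Lemma~\ref{lem:fourier}(iii), so is $\hat h(\xi_0,0)$.
\end{proof}

\begin{lemma}\label{lem:transc}
Let $\delta_0$ be small enough, and let $\nu$ be an analytic semialgebraic function with values in $I$, defined on an open subinterval of $(0,\delta_0)$. Then $\delta\mapsto J(\delta,\nu(\delta))$ is analytic and not identically zero.
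\end{lemma}

\begin{proof}
Put $\tau:=i\kappa$ and $\alpha:=i\sqrt{1-\tau}$, so that $1+\alpha^2=\tau$. The poles of $R$ in $\mathbb C$ are $0,\pm\alpha,\pm\bar\alpha$. Since $R$ is even and real, the residues have the form $0,\pm r,\pm\bar r$. Direct differentiation gives
\[
\phi(\alpha)=\delta^{-2}+1-2\tau,\qquad\phi''(\alpha)=-\frac{8\alpha^2}{\tau},\qquad\phi'''(\alpha)=\frac{24\alpha(\tau-2)}{\tau^2},
\]
and hence
\[
r=-\frac{\phi(\alpha)\phi'''(\alpha)}{\phi''(\alpha)^3}=\frac{3}{64}\,\frac{(\delta^{-2}+1-2\tau)\,\tau(\tau-2)}{\alpha^5}.
\]
So $r^2$ is a nonzero real multiple of
\[
\Big(1-\frac{2\tau}{1+\delta^{-2}}\Big)^2\Big(1-\frac\tau2\Big)^2(1-\tau)^{-5}=1+4i\kappa+o(\kappa)\qquad(\delta\to0).
\]
We choose $\delta_0$ so that $r^2$ is never real on $(0,\delta_0)\times I$.

Integrating the partial fraction decomposition of $R$, we obtain
\begin{equation}\label{eq:logs}
J=B+2rL+2\bar r\bar L,\qquad L:=\int_{-z_0}^{z_0}\frac{\mathrm dz}{z-\alpha},\qquad e^L=\beta:=\frac{\alpha-z_0}{\alpha+z_0}.
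\end{equation}
Here $B$, $r$, $\bar r$, $\beta$ and $\bar\beta$ are analytic and algebraic functions of $(\delta,\lambda)$. In particular $J$ is analytic.

Now substitute $\lambda=\nu(\delta)$. The function $\beta$ is not constant. Indeed, otherwise $\alpha/z_0$ would be constant. The argument of $\alpha$ determines $\kappa$, so $\kappa$, $\alpha$ and $z_0$ would all be constant. This contradicts $\delta^{-2}=z_0^2-\kappa^2/(1+z_0^2)$.

The germs of $B,r,\bar r,\beta,\bar\beta$ at a point of the interval generate a finite extension of $\mathbb C(\delta)$. So they are meromorphic functions on one compact connected Riemann surface. There $\beta$ has a zero, of order $m_1>0$ say. Let $m_2\in\mathbb Z$ be the order at that point of the meromorphic function extending $\bar\beta$.

Suppose that $J(\delta,\nu(\delta))\equiv0$, and continue this identity along a path to that point, once around it, and back. In \eqref{eq:logs} the meromorphic functions are unchanged, while $L$ and $\bar L$ increase by $2\pi im_1$ and $2\pi im_2$. Thus $m_1r+m_2\bar r=0$. For real $\delta$ this gives $r^2=-(m_2/m_1)|r|^2\in\R$, a contradiction.
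\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:quartic}]
Suppose that $\ZZ_{n,d}$ is a countable union of semialgebraic sets. Then
\[
Z:=\{(\delta,\lambda)\in(0,\delta_0)\times I\mid p_{\delta,\lambda}\in\ZZ_{n,d}\}
\]
is a countable union of analytic semialgebraic cells. For each $\delta$, let $\lambda(\delta)$ be the largest $\lambda$ with $(\delta,\lambda)\in Z$. By Lemmas~\ref{lem:onepoint} and~\ref{lem:J}, it exists and satisfies $J(\delta,\lambda(\delta))=0$.

The points $(\delta,\lambda(\delta))$ are not interior to $Z$, so they lie in cells of dimension at most one. One of these cells contains uncountably many of them, and it must be the graph of an analytic semialgebraic function $\nu$ over an open interval. The analytic function $J(\delta,\nu(\delta))$ has uncountably many zeros, so it vanishes identically. This contradicts Lemma~\ref{lem:transc}.
\end{proof}

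\section{Proof of Theorem \ref{thm:wild}}

After an affine change of parameter we may assume $P=[1/2,1]$. Let $N=N(3)$ and $a=N+\frac12$. Put $b(s):=(s(1-s))^a$ on $[0,1]$, and $b:=0$ elsewhere. This function is semialgebraic and $C^N$. Consider the continuous operator $A:C^\infty(\R)\to C^\infty(P)$ given by
\[
Af(p):=\int_0^1b(s)f(ps)\dd s=p^{-2a-1}\int_0^p(p-x)^ax^af(x)\dd x,
\]
where $C^\infty(\R)$ has its usual Fr\'echet topology. We will find a strongly transcendental function in every fibre of $A$. This is possible because $a$ is not an integer, so that $Af$ imposes no condition on finitely many derivatives of $f$ at finitely many points.

\begin{lemma}\label{lem:jets}
The operator $A$ is surjective. For every tuple $x$ of $k$ distinct points of $\R$ and every $m$, the map $\ker A\to\R^{k(m+1)}$, $f\mapsto j^mf(x)$, is surjective.
\end{lemma}

\begin{proof}
For $G\in C_c^\infty((0,\infty))$ define
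\[
BG(x):=\frac{x^{-a}}{\Gamma(a+1)\Gamma(1/2)}\int_0^x(x-t)^{-1/2}G^{(N+2)}(t)\dd t\quad(x>0),
\]
and $BG(x):=0$ for $x\leq0$. This function is smooth and vanishes on a neighbourhood of $(-\infty,0]$. The convolution identity
\[
x_+^a*x_+^{-1/2}=\frac{\Gamma(a+1)\Gamma(1/2)}{(N+1)!}\,x_+^{N+1}
\]
and Taylor's formula give $ABG(p)=p^{-2a-1}G(p)$. Hence every element of $C^\infty(P)$ has the form $ABG$.

For the second statement, we must show that a finitely supported distribution $\nu$ that annihilates $\ker A$ is zero. Write $\nu=\nu_-+\nu_+$, with supports in $(-\infty,0]$ and $(0,\infty)$ respectively. Suppose that $\nu_+\neq0$, and let $x_1<x_2<\cdots$ be the points of its support.

Let $U:=(0,\min\{x_1,1/2\})$ and $G\in C_c^\infty(U)$. Then $BG\in\ker A$ and $\langle\nu_-,BG\rangle=0$, so $\langle\nu_+,BG\rangle=0$. To the right of the support of $G$, integration by parts gives
\[
BG(x)=c\,x^{-a}\int G(t)(x-t)^{-a-2}\dd t,\qquad c\neq0.
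\]
Since $G$ is arbitrary, the function
\[
t\mapsto\big\langle x^{-a}\nu_+,(x-t)^{-a-2}\big\rangle=\sum_{i,j}c_{ij}(x_i-t)^{-a-2-j}
\]
vanishes on $U$. By analyticity it vanishes for all $t<x_1$. But some $c_{1j}$ is nonzero, so this function is unbounded as $t\uparrow x_1$. This contradiction shows that $\nu_+=0$.

Now let $f\in C^\infty(\R)$, and choose $G$ with $ABG=Af$. Since $BG$ vanishes near the support of $\nu$, we have $\langle\nu,f\rangle=\langle\nu,f-BG\rangle=0$. Thus $\nu=0$.
\end{proof}

Le Gal \cite{LeGal} proved that strong transcendence is generic among all smooth functions. Lemma~\ref{lem:jets} lets us run a transversality argument of the same kind inside one fibre of $A$.

\begin{proposition}\label{prop:generic}
For every $F\in C^\infty(P)$ there is a strongly transcendental function $f$ with $Af=F$.
\end{proposition}

\begin{proof}
The fibre $\mathcal E:=A^{-1}(F)$ is a nonempty closed subset of a Fr\'echet space, so it is a Baire space. Fix $k$ and $m$. Let $D\subset\R^k$ be a closed box with rational vertices consisting of tuples of distinct points. Let $Y\subset\R^k\times\R^{k(m+1)}$ be a real algebraic set, defined over $\Q$, of dimension less than $k(m+1)$. The set
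\[
\mathcal U:=\{f\in\mathcal E\mid(x,j^mf(x))\notin Y\text{ for all }x\in D\}
\]
is open in $\mathcal E$, because $D$ is compact. We claim that it is dense.

By Lemma~\ref{lem:jets} and compactness, there are a finite--dimensional subspace $\Lambda\subset\ker A$ and an open set $D'\supset D$ such that $g\mapsto j^mg(x)$ maps $\Lambda$ onto $\R^{k(m+1)}$ for all $x\in D'$. For any $f\in\mathcal E$, the map
\[
D'\times\Lambda\to\R^{k(m+2)},\qquad(x,g)\mapsto\big(x,j^m(f+g)(x)\big),
\]
is then a submersion. The set $Y$ is a finite union of submanifolds of codimension greater than $k$. Its preimage is therefore a finite union of manifolds of dimension less than $\dim\Lambda$, and it projects to a null set in $\Lambda$. So $f+g\in\mathcal U$ for arbitrarily small $g\in\Lambda$, which proves the claim.

There are countably many choices of $(k,m,D,Y)$, so some $f\in\mathcal E$ lies in all the sets $\mathcal U$. A point whose coordinates generate a field of transcendence degree $e$ lies in a real algebraic set, defined over $\Q$, of dimension at most $e$. Hence
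\[
\trdeg_\Q\Q\big(x,j^mf(x)\big)\geq k(m+1)=k(m+2)-k
\]
for all $m$ and all tuples $x$ of $k$ distinct points.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:wild}]
Given $F$, take $f$ from Proposition~\ref{prop:generic}. By Theorem~\ref{thm:legal}, the structure $\mathcal M$ generated by $f|_{[0,1]}$ is o--minimal. The function $\varphi(p,s):=b(s)f(ps)$ is definable in $\mathcal M$, and this proves (i).

For (ii), let $Z\subset P$ be closed, and choose a smooth function $F\geq0$ with zero set $Z$. With $f$ and $\mathcal M$ as above, put
\[
\gamma_p(\pm1,v):=-b(v_1)\,b(v_2)\,f(pv_1),\qquad v\in\R^2.
\]
Only $f|_{[0,1]}$ is involved, so $\gamma$ is definable in $\mathcal M$. The functions $\gamma_p$ are supported in $v\in[0,1]^2$ and bounded in $C^N$. Their integral in $v$ is $-cF(p)$, where $c=\int b>0$.

On even functions on $S^0$, the operator $T_3$ is multiplication by $2$. So Proposition~\ref{prop:realize} applies with $l=1$, $m=2$ and $F_p\equiv-cF(p)/2$. It gives a continuous family of convex bodies in $\R^3$, definable in $\mathcal M$, whose zonoid locus is $\{p\in P\mid F(p)\leq0\}=Z$.
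\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} L. Blum, M. Shub and S. Smale, \emph{On a theory of computation and complexity over the real numbers: NP--completeness, recursive functions and universal machines}, Bull. Amer. Math. Soc. 21 (1989), 1--46.

\bibitem{CCRS} R. Cluckers, G. Comte, J.-P. Rolin and T. Servi, \emph{Mellin transforms of power--constructible functions}, Adv. Math. (2024), arXiv:2304.04538.

\bibitem{CM} R. Cluckers and D. J. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. 156 (2011), 311--348.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o--minimal structures}, Cambridge University Press, 1998.

\bibitem{DM94} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{DM96} L. van den Dries and C. Miller, \emph{Geometric categories and o--minimal structures}, Duke Math. J. 84 (1996), 497--540.

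\bibitem{GM} F. Gesmundo and C. Meroni, \emph{The geometry of discotopes}, arXiv:2111.01241.

\bibitem{GW} P. Goodey and W. Weil, \emph{Intersection bodies and ellipsoids}, Mathematika 42 (1995), 295--304.

\bibitem{Koldobsky} A. Koldobsky, \emph{Fourier analysis in convex geometry}, American Mathematical Society, 2005.

\bibitem{LeGal} O. Le Gal, \emph{A generic condition implying o--minimality for restricted $C^\infty$--functions}, Ann. Fac. Sci. Toulouse Math. (6) 19 (2010), 479--492.

\bibitem{LM} A. Lerario and L. Mathis, \emph{On tameness of zonoids}, arXiv:2011.10598.

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Speissegger} P. Speissegger, \emph{The Pfaffian closure of an o--minimal structure}, J. Reine Angew. Math. 508 (1999), 189--211.

\end{thebibliography}

\end{document}
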